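\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{Virtual bound states of anyons\\ and the Efimov effect in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

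\begin{abstract}
Three particles in the plane are considered, coupled by Aharonov--Bohm fluxes
and by radial short-range potentials which do not bind any pair.
Three identical anyons are proved to have only finitely many bound states,
for every non-integer statistics parameter.
For mixtures, on the other hand, the Efimov effect is shown to occur.
Examples are two anyons of statistics~$1/3$ with one anti-anyon,
and mutual semions with any mass ratio.
In all cases the eigenvalue counting function is determined
up to a bounded remainder.
\end{abstract}

\section{Introduction}

Three quantum particles with short-range forces may have infinitely many
bound states although no two of them bind.
This is the \emph{Efimov effect}~\cite{Efi70}.
It takes place in~$\Real^3$ when at least two of the pair Hamiltonians
have a \emph{virtual bound state} at zero energy.
The number $N(E)$ of three-body eigenvalues below~$-E$ then obeys
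\begin{equation}\label{efimov}
  N(E) \sim \frac{s}{2\pi} \, |\log E|
  \qquad \mbox{as} \qquad E \to 0^+ \,,
\end{equation}
where $s>0$ does not depend on the shape of the potentials.
We refer to~\cite{Yaf74} for the first proof of the effect,
to~\cite{OS79,Tam91} for variational proofs
and to~\cite{Sob93} for the law~\eqref{efimov}.

In the plane the picture is different.
Three bosons without two-body bound states have a finite discrete
spectrum~\cite{VZ83,BBV21}.
Three resonant fermions have an infinite one,
but $N(E)$ grows only like $\log|\log E|$ \cite{NMS13,Gri14}.
(See~\cite{RS26} for a recent result on four particles with three-body forces.)

The plane, however, also accommodates \emph{anyons}~\cite{LM77,Wil82,Lun23}.
The relative motion of two of them is governed by the Aharonov--Bohm operator
\begin{equation}\label{pair}
  h := (-\ii\nabla+\alpha\nabla\theta)^2 + v(r)
  \,, \qquad \alpha \in (0,1) \,,
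\end{equation}
where $(r,\theta)$ are polar coordinates.
The end points $\alpha=0$ and $\alpha=1$ correspond to bosons and fermions.
Nishida and Tan \cite[Secs.~2 and~4.4]{NT11} pointed out that anyons,
unlike bosons and fermions, admit a scale-invariant attraction in the plane,
and that they may therefore exhibit the Efimov effect.
Perturbative calculations near the two end points found no such effect
for three identical anyons~\cite{Nis08,NT11}.
(They did find one for four anyons near the fermionic point,
if a three-body force is tuned as well.)
As far as we know, the question has not been decided rigorously
for any $\alpha\in(0,1)$, and no three-body effect has been predicted
for mixtures of anyons.

The purpose of this paper is to answer the three-body question.
We start from the observation of Fialov\'a and Krej\v{c}i\v{r}\'ik~\cite{FK25}
that an Aharonov--Bohm flux supports \emph{two} virtual bound states,
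\begin{equation}\label{virtual}
  \varphi^- = r^{-\alpha}
  \qquad \mbox{and} \qquad
  \varphi^+ = r^{\alpha-1}\ee^{-\ii\theta} \,.
\end{equation}
They make both components of the maximal Pauli operator of~\cite{GS04} critical.
After multiplication by $\ee^{\ii\alpha\theta}$, the first is anti-holomorphic
and has positive angular momentum, while the second is holomorphic
and has negative angular momentum.
Accordingly, they are annihilated by different first-order factors
of the Pauli operator.
We carry this structure over to three bodies.
If all pairs resonate in states of the same type, one factorisation serves
them all and excludes the Efimov effect.
If both types are present, there is no common factorisation,
and criticality can be turned into binding.

Let us call~$h$ \emph{resonant} if its regular radial zero-energy solution
behaves like a multiple of~$\varphi^-$ at infinity.
By an anti-anyon we mean a particle whose mutual flux with each anyon
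is~$-\alpha$. The following theorem collects the simplest cases of our results.

\begin{Theorem}\label{Thm.main}
Let $\alpha\in(0,1)$ and let~$v$ be real-valued with
$|v(r)|\leq C(1+r)^{-2-\delta}$ for some $\delta>0$.
Assume that $h\geq0$ on radial functions.
\begin{enumerate}
\item
Three identical anyons with the pair Hamiltonian~$h$
have only finitely many negative eigenvalues.
\item
Let~$h$ be resonant and $\frac14\leq\alpha\leq\frac12$.
For two identical anyons and one anti-anyon of the same mass,
with the potential~$v$ in every pair,
\begin{equation}\label{ours}
  N(E) = \frac{s}{2\pi} \, |\log E| + \cO(1)
  \qquad \mbox{as} \qquad E \to 0^+ \,,
\end{equation}
where $s\geq\alpha/\sqrt3$ is independent of~$v$.
\item
Let~$h$ be resonant and $\alpha=\frac12$.
Consider two identical non-interacting bosons, each coupled by~$h$
to a third particle.
Then~\eqref{ours} holds with $s>0$ for every mass ratio.
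\end{enumerate}
\end{Theorem}

By~\eqref{ours}, the $n$-th binding energy is comparable to $\ee^{-2\pi n/s}$.
Item~2 includes the statistics $\alpha=1/3$ of Laughlin quasi-particles,
and item~3 has the mutual statistics of the charges and vortices
of a $\Int_2$ gauge theory.
Theorem~\ref{Thm.general} below covers arbitrary masses and fluxes
and expresses~$s$ through an operator on the three-sphere.
For distinguishable particles it yields a necessary and sufficient condition
for the effect to occur at some mass ratio (Corollary~\ref{Cor.iff}).
We do not treat non-radial potentials,
and we do not locate the smallest~$\alpha$ for which the system of item~2
has the effect (we only show that this threshold is positive).

Several ingredients come from earlier work.
That attractive point-like anyons have a formally non-negative Hamiltonian
of Pauli type, with holomorphic zero modes, is well known in physics;
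see \cite{GMFRS90,DTT16} and the recent papers \cite{KLNORS26,LNHCWK26}.
The mathematical theory of such point interactions is complete for two
anyons~\cite{CO18}; see~\cite{ALG25} for the situation beyond.
Formal non-negativity suggests item~1, but it does not prove it.
Indeed, potentials of positive range destroy the factorisation,
and for $\alpha=1/3$ the point-like three-body problem is exactly marginal.
The use of the hyperradius goes back to Efimov (see the review~\cite{NFJG01}),
and binding by a light particle to~\cite{FRS79}.
Since we have no explicit Green function for three fluxes,
we work with quadratic forms in place of the Birman--Schwinger operators
of~\cite{FK25}.

We proceed in four steps.
Section~\ref{Sec.operator} defines the Hamiltonian.
In Section~\ref{Sec.angular} we construct its angular part at infinite
hyperradius as a maximal realisation.
Section~\ref{Sec.radial} derives~\eqref{ours} with~$s$ given by the negative
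eigenvalues of this angular operator.
In Section~\ref{Sec.Efimov} we study when such eigenvalues exist.

\section{The three-body operator via the anyon gauge}\label{Sec.operator}

Here we give a precise meaning to the Hamiltonian
and describe the virtual bound states of the pairs.

Let $z_1,z_2,z_3\in\Com$ be the positions and $m_1,m_2,m_3>0$ the masses.
With the centre of mass removed, the configuration space is
$X:=\{z\in\Com^3 : \sum_i m_iz_i=0\}\cong\Com^2$.
We use the norm $|z|^2:=\sum_i 2m_i|z_i|^2$,
for which the kinetic energy is~$-\Delta$.
For a cyclic permutation $(j,k,l)$ of $(1,2,3)$, the \emph{pair}~$j$
consists of the particles~$k$ and~$l$.
Let~$\ell_j$ be the positive multiple of $z_k-z_l$ which has norm one
as a linear form on~$X$. Then
\begin{equation}\label{angles}
  \langle \ell_j,\ell_k\rangle = -c_{jk}
  \,, \qquad
  c_{jk} = c_{kj} := \sqrt{\frac{m_jm_k}{(m_j+m_l)(m_k+m_l)}} \in (0,1) \,.
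\end{equation}
Given fluxes $\alpha_j\in\Real$ and bounded real potentials~$v_j$, we set
\begin{equation*}
  H := (-\ii\nabla+\nabla\Theta)^2 + \sum_j v_j(|\ell_j|)
  \,, \qquad
  \Theta := \sum_j \alpha_j\theta_j
  \,, \qquad
  \theta_j := \arg\ell_j \,,
\end{equation*}
understood as the Friedrichs extension from
$C_0^\infty(\{\ell_1\ell_2\ell_3\neq0\})$ in $L^2(X)$.
The particles~$k$ and~$l$ may be declared \emph{identical} if
$m_k=m_l$, $\alpha_k=\alpha_l$ and $v_k=v_l$.
In that case~$H$ is restricted to functions symmetric under their exchange.
For $E>0$, let $N(E)$ be the dimension of the spectral subspace of~$H$
for $(-\infty,-E)$.

The relative angular momenta of the pair~$j$, called its \emph{channels},
form the set
\begin{equation*}
  \cM_j :=
  \begin{cases}
    \alpha_j+2\Int & \mbox{if its particles are identical} \,, \\
    \alpha_j+\Int & \mbox{otherwise} \,.
  \end{cases}
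\end{equation*}
We write $\nu_j:=\min\{|\mu| : \mu\in\cM_j\}$ and
$\cA:=\{j : \alpha_j\notin\Int\}$. Thus $\nu_j\in(0,1)$ for $j\in\cA$.

\begin{Assumption}\label{Ass}
The set~$\cA$ is non-empty and $v_j=0$ for $j\notin\cA$.
For $j\in\cA$, one has $|v_j(r)|\leq C(1+r)^{-2-\delta}$
with some $\delta>0$, and the Friedrichs realisation of
\begin{equation*}
  h_j := -\p_r^2-r^{-1}\p_r+\nu_j^2r^{-2}+v_j
  \qquad \mbox{in} \qquad L^2((0,\infty),r\dd r)
\end{equation*}
is non-negative.
\end{Assumption}

The last condition says that no pair has negative spectrum.
Assumption~\ref{Ass} is in force throughout.
We decrease~$\delta$ so that $\delta<2\nu_j$ for $j\in\cA$.
The symbol~$\asymp$ denotes two-sided bounds with positive constants.

\begin{Lemma}\label{Lem.pair}
For $j\in\cA$, there is $\sigma_j\in\{-\nu_j,\nu_j\}$ such that the
differential equation $h_jf=0$ has a positive solution
$f(r)=r^{\sigma_j}\omega_j(r)$ with
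\begin{equation}\label{omega}
  \omega_j(r) \asymp \min\{1,r\}^{\nu_j-\sigma_j}
  \,, \qquad
  |\omega_j-1|+\frac{|r\omega_j'|+|r^2\omega_j''|}{\omega_j}
  \leq C(1+r)^{-\delta} \,.
\end{equation}
\end{Lemma}
\begin{proof}
In the variable $t=\log r$, the equation reads
$\p_t^2f=(\nu_j^2+\cO(\ee^{-\delta|t|}))f$.
By the usual Volterra iteration, at either end it has two solutions
$\ee^{\pm\nu_jt}(1+\cO(\ee^{-\delta|t|}))$,
and these asymptotics can be differentiated.
Let~$f$ be the solution which behaves like~$r^{\nu_j}$ at zero.
If $f(r_0)=0$, then $f1_{(0,r_0)}$ belongs to the form domain of $h_j\geq0$
and has zero energy.
It therefore solves the equation on $(0,\infty)$, which is impossible.
Hence $f>0$. Normalising~$f$ at infinity gives~\eqref{omega},
where the second derivative is estimated from the equation.
\end{proof}

The pair $j\in\cA$ is \emph{resonant} if $\sigma_j=-\nu_j$.
Its \emph{resonant channels} are then the $\mu\in\cM_j$ with $|\mu|=\nu_j$.
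There is exactly one, unless the particles are distinguishable and $\nu_j=1/2$,
in which case both $\pm1/2$ are resonant.
At infinity, $f(r)\ee^{\ii\mu\theta}$ behaves like $\bar w^{-\nu_j}$
if $\mu>0$ and like $w^{-\nu_j}$ if $\mu<0$, where $w=r\ee^{\ii\theta}$.
These are the two types in~\eqref{virtual}.

\begin{Remark}
Resonant potentials exist for every $\nu_j=\nu\in(0,1)$.
An example is $v_j=-k^2 1_{(0,1)}$, where~$k$ is the first positive zero
of the Bessel function~$J_{\nu-1}$.
Indeed, $J_\nu(kr)$ is positive on $(0,1]$,
and $(r^\nu J_\nu(kr))'=kr^\nu J_{\nu-1}(kr)$ vanishes at $r=1$.
\end{Remark}

From now on we replace a wave function~$\psi$ by the multi-valued function
$\Psi:=\ee^{\ii\Theta}\psi$, on which~$H$ acts as $-\Delta+\sum_jv_j$.
All function spaces below consist of such functions,
with~$\psi$ having the required symmetry,
and derivatives refer to local branches.
If $j\notin\cA$, then~$\Psi$ does not branch around $\{\ell_j=0\}$,
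and this set has zero capacity.
Hence the smooth functions with compact support in
$\{\ell_j\neq0 \mbox{ for } j\in\cA\}$ are a form core of~$H$.
Complex conjugation reverses the signs of all fluxes and channels
and preserves the spectrum.

\section{The angular operator}\label{Sec.angular}

In this section we study~$H$ on the sphere of radius~$R$ and define its limit
as $R\to\infty$. We then describe the eigenfunctions of the limit
near the collisions.

\subsection{The maximal realisation}

Let~$S$ be the unit sphere of~$X$.
The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$, $\nabla$ and~$\Delta_S$
now refer to~$S$. On~$S$ we put
\begin{equation*}
  \rho_j:=|\ell_j| \,, \qquad
  \rho:=\min_{j\in\cA}\rho_j \,, \qquad
  S_\eps:=\{\rho>\eps\} \,.
\end{equation*}
Fix $\rho_0\in(0,1/4)$ such that the three sets $\{\rho_j\leq2\rho_0\}$
are disjoint. For $j\in\cA$, we call $T_j:=\{0<\rho_j<\rho_0\}$ a \emph{tube}.
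When working in one tube, we drop the index~$j$.
We complete $w:=\ell_j$ to unitary coordinates $(w,y)$ on~$X$ and write
$w=\rho\,\ee^{\ii\theta}$, $y=\sqrt{1-\rho^2}\,\ee^{\ii\tau}$.
The surface measure is then $\rho\dd\rho\dd\theta\dd\tau$ and
\begin{equation*}
  |\nabla u|^2
  = (1-\rho^2)|\p_\rho u|^2+\frac{|\p_\theta u|^2}{\rho^2}
  +\frac{|\p_\tau u|^2}{1-\rho^2} \,.
\end{equation*}
In~$T_j$, a function~$u$ is a sum of \emph{modes}
$a(\rho)\ee^{\ii(\mu\theta+n\tau)}$ with $\mu\in\cM_j$
and $n\in\alpha_k+\alpha_l+\Int$.
(If the particles of the pair are identical, their exchange is $w\mapsto-w$,
under which $\ell_k\ell_l$ is invariant. This accounts for the step two in~$\cM_j$.)
Let~$u_\mu$ be the part of~$u$ in the channel~$\mu$, and set
\begin{equation*}
  Pu:=\sum_{|\mu|=\nu}u_\mu \,, \qquad
  Qu:=u-Pu \,, \qquad
  [u]_\rho^2:=\int_0^{2\pi}\!\!\int_0^{2\pi}|u(\rho,\theta,\tau)|^2\dd\theta\dd\tau \,.
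\end{equation*}

Choose a smooth $\chi:[0,1]\to[0,1]$ which equals one on $[0,\rho_0]$
and vanishes on $[2\rho_0,1]$.
For $R\in[1,\infty]$, define
\begin{equation*}
  F_R:=\prod_{j\in\cA}\big(\rho_j^{\sigma_j}\omega_j(R\rho_j)\big)^{\chi(\rho_j)}
  \,, \qquad
  V_R:=\sum_{j}R^2v_j(R\rho_j)
  \,, \qquad
  U:=\sum_{j\in\cA}\frac{\nu_j^2}{\rho_j^2}\,1_{T_j} \,,
\end{equation*}
with the conventions $\omega_j(\infty):=1$ and $V_\infty:=0$. We also need
\begin{equation*}
  \Omega_R:=\frac{F_R}{F_\infty}
  \qquad \mbox{and} \qquad
  W_R:=1+V_R+U-\frac{\Delta_SF_R}{F_R} \,.
\end{equation*}
On functions of~$\rho$, one has
$\Delta_S=(1-\rho^2)(\p_\rho^2+\rho^{-1}\p_\rho)-2\rho\,\p_\rho$.
The equation $h_jf=0$ therefore gives, with $r=R\rho$,
\begin{equation}\label{W}
  W_R=(1+\sigma_j)^2+r^2v_j(r)+\frac{2r\omega_j'(r)}{\omega_j(r)}
  +\sum_{k\neq j}R^2v_k(R\rho_k)
  \qquad \mbox{in} \quad T_j \,.
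\end{equation}
Outside the tubes, $V_R$ is $\cO(R^{-\delta})$,
and so is $\Omega_R-1$ together with two derivatives.
Hence, by~\eqref{omega}, the functions~$W_R$ and~$\Omega_R$
are bounded uniformly in~$R$, and for finite $R\geq1$
\begin{equation}\label{rates}
  |W_R-W_\infty|+|\Omega_R-1|+|R\,\p_R\Omega_R|+\rho\,|\nabla\Omega_R|
  \leq C(1+R\rho)^{-\delta} \,.
\end{equation}

Write $\nabla_Ru:=F_R\nabla(u/F_R)$ and, in a tube,
$D_Ru:=F_R\,\p_\rho(u/F_R)$.
For $u\in L^2(S)\cap H^1_\mathrm{loc}(S_0)$, let
\begin{equation*}
  \cE_R[u]:=\lim_{\eps\to0}\int_{S_\eps}\big(|\nabla_Ru|^2-U|u|^2\big) \,.
\end{equation*}
This is a monotone limit in $[0,\infty]$, because a tube contributes
\begin{equation}\label{tube}
  \int_0^{\rho_0}\left((1-\rho^2)[D_Ru]_\rho^2
  +\frac{[\p_\tau u]_\rho^2}{1-\rho^2}
  +\sum_{\mu}\frac{\mu^2-\nu^2}{\rho^2}\,[u_\mu]_\rho^2\right)\rho\dd\rho \,,
\end{equation}
in which all terms are non-negative.
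As for the Pauli operator in~\cite{GS04,FK25}, we take the maximal domain:
\begin{equation*}
  q_R[u]:=\cE_R[u]+\int_SW_R|u|^2
  \,, \qquad
  \cD_R:=\{u : \cE_R[u]<\infty\}
  \,, \qquad
  \|u\|_R^2:=\cE_R[u]+\|u\|^2 \,.
\end{equation*}
An integration by parts on~$S_\eps$ gives
\begin{equation}\label{limit}
  q_R[u]=\lim_{\eps\to0}\left(
  \int_{S_\eps}\big(|\nabla u|^2+(1+V_R)|u|^2\big)
  +(1-\eps^2)\sum_\mathrm{tubes}\frac{\eps F_R'(\eps)}{F_R(\eps)}\,[u]_\eps^2
  \right) .
\end{equation}
The quotient here is bounded, and it equals~$\sigma_j$ if $R=\infty$.
In particular, $q_\infty$ does not depend on~$\rho_0$ and~$\chi$.

\begin{Lemma}\label{Lem.apriori}
There is a constant~$C$ such that, for all $R\in[1,\infty]$ and $u\in\cD_R$,
in each tube
\begin{equation}\label{apriori}
  [u]_\rho\leq C\rho^{-\nu}\|u\|_R
  \qquad \mbox{and} \qquad
  \sum_{|\mu|>\nu}(1+\mu^2)\int_0^{\rho_0}[u_\mu]_\rho^2\,\frac{\dd\rho}{\rho}
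  \leq C\|u\|_R^2 \,.
\end{equation}
If $R<\infty$, or if the pair is not resonant, then also
\begin{equation}\label{Hardy}
  \int_0^{\rho_0}[u]_\rho^2\,\frac{\dd\rho}{\rho}\leq C_R\|u\|_R^2 \,,
\end{equation}
where~$C_R$ is bounded for bounded~$R$.
\end{Lemma}
\begin{proof}
Choose $\rho_*\in(\rho_0/2,\rho_0)$ with $[u]_{\rho_*}\leq C\|u\|$.
By~\eqref{omega}, $F_R(\rho)/F_R(x)\leq C(x/\rho)^\nu$ uniformly in~$R$,
whenever $\rho,x\in(0,\rho_0)$ and $\rho\leq2x$.
Integrating the derivative of $u/F_R$ between~$\rho$ and~$\rho_*$, we get
\begin{equation*}
  [u]_\rho\leq C\rho^{-\nu}
  \left([u]_{\rho_*}+\int_0^{\rho_0}x^\nu[D_Ru]_x\dd x\right) .
\end{equation*}
Since $\nu>0$, the Schwarz inequality and~\eqref{tube} yield the first bound.
The second follows from~\eqref{tube}, because
$\mu^2-\nu^2\geq c\,(1+\mu^2)$ in the channels with $|\mu|>\nu$.
Under the additional hypothesis we have $F_R\asymp\rho^\nu$.
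Then~\eqref{Hardy} follows by applying Hardy's inequality
\begin{equation*}
  \int_0^{\rho_*}[g]_\rho^2\,\rho^{2\nu-1}\dd\rho
  \leq C[g]_{\rho_*}^2+C\int_0^{\rho_*}[\p_\rho g]_\rho^2\,\rho^{2\nu+1}\dd\rho
\end{equation*}
to $g=u/F_R$.
\end{proof}

Thus, for finite~$R$, the space~$\cD_R$ consists of the functions with
$\nabla u,u/\rho\in L^2(S)$.
Cutting off near $\rho=0$ shows that $C_0^\infty(S_0)$ is a core.
By~\eqref{Hardy}, the boundary term in~\eqref{limit} tends to zero
along a sequence, so that
\begin{equation}\label{plain}
  q_R[u]=\int_S\big(|\nabla u|^2+(1+V_R)|u|^2\big)
  \qquad \mbox{for} \quad R<\infty \,.
\end{equation}
We use~\eqref{plain} to define~$q_R$ also for $R\in(0,1)$.

\begin{Lemma}\label{Lem.compact}
Let $R_n\in[1,\infty]$ tend to~$\infty$ and let $\|u_n\|_{R_n}$ be bounded.
Then a subsequence of~$u_n$ converges in $L^2(S)$ to some $u\in\cD_\infty$,
and along it $q_\infty[u]\leq\liminf q_{R_n}[u_n]$.
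\end{Lemma}
\begin{proof}
The sequence is bounded in $H^1(S_\eps)$ for every $\eps>0$.
By~\eqref{apriori} and $\nu_j<1$, its norm in $L^2(S\setminus S_\eps)$
tends to zero with~$\eps$, uniformly in~$n$.
By Rellich's theorem, a subsequence converges in $L^2(S)$,
and weakly in every $H^1(S_\eps)$.
On~$S_\eps$ we have $\nabla\log F_{R_n}\to\nabla\log F_\infty$ uniformly. Hence
$\int_{S_\eps}(|\nabla_\infty u|^2-U|u|^2)\leq\liminf\cE_{R_n}[u_n]$
for $\eps<\rho_0$.
It remains to send~$\eps$ to zero and to note that
$\int W_{R_n}|u_n|^2\to\int W_\infty|u|^2$ by~\eqref{rates}.
\end{proof}

The choice $R_n=\infty$ shows that~$q_\infty$ is closed and that the associated
self-adjoint operator~$M$ has compact resolvent.
We call~$M$ the \emph{angular operator}. It acts as $-\Delta_S+1$ on~$S_0$,
and it depends on the potentials only through the set of resonant pairs.
Let $\lambda_1,\dots,\lambda_K$ be its non-positive eigenvalues,
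repeated according to multiplicity (possibly $K=0$), and set
\begin{equation}\label{s}
  s:=\sum_{k=1}^K\sqrt{-\lambda_k} \,.
\end{equation}

\subsection{The eigenfunctions}

The form~$q_\infty$ is invariant under rotations of the plane.
They are generated by the total angular momentum
$J:=-\ii\p_\theta-\ii\p_\tau$.
We can therefore choose orthonormal eigenfunctions
$\varphi_1,\dots,\varphi_K$ for $\lambda_1,\dots,\lambda_K$
which are also eigenfunctions of~$J$.

\begin{Lemma}\label{Lem.regular}
Let $M\varphi=\lambda\varphi$ with $\lambda\leq0$, and $J\varphi=L\varphi$.
Then there is $\kappa>0$ such that in each tube
\begin{equation*}
  [D_\infty P\varphi]_\rho\leq C\rho^{1-\nu}
  \qquad \mbox{and} \qquad
  \rho^{-\kappa}D_\infty Q\varphi\in L^2 \,.
\end{equation*}
\end{Lemma}
\begin{proof}
The function $P\varphi$ consists of at most two modes
$\rho^\sigma g(\rho)\ee^{\ii(\mu\theta+n\tau)}$, with $n=L-\mu$.
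We test the eigenvalue equation with
$\rho^\sigma\zeta(\rho)\ee^{\ii(\mu\theta+n\tau)}$,
symmetrised if some particles are identical.
Here~$\zeta$ is smooth and vanishes near~$\rho_0$.
Since the domain is maximal, $\zeta$ need not vanish at zero.
By~\eqref{W} and~\eqref{tube},
\begin{equation*}
  \int_0^{\rho_0}\big((1-\rho^2)g'\zeta'+b\,g\zeta\big)\rho^{1+2\sigma}\dd\rho=0
  \,, \qquad
  b:=\frac{n^2}{1-\rho^2}+(1+\sigma)^2-\lambda \,.
\end{equation*}
Hence $(1-\rho^2)\rho^{1+2\sigma}g'(\rho)=\int_0^\rho b\,g\,x^{1+2\sigma}\dd x$.
The integral is $\cO(\rho^{2+\sigma-\nu})$ by~\eqref{apriori},
so that $|\rho^\sigma g'|\leq C\rho^{1-\nu}$.

The function $u:=Q\varphi$ solves $-\Delta_Su=(\lambda-1)u$ in the tube,
and $\nabla u,u/\rho\in L^2$ by~\eqref{tube} and~\eqref{apriori}.
We may thus test this equation with $\zeta^2u$,
where $\zeta=1$ for $\rho<\eps$, $\zeta=0$ for $\rho>2\eps$
and $|\zeta'|\leq C/\eps$.
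With $Y(\eps):=\int_{\rho<\eps}|\nabla u|^2$, this gives
\begin{equation*}
  Y(\eps)\leq\int|\nabla(\zeta u)|^2\leq\int|\nabla\zeta|^2|u|^2
  \leq C\big(Y(2\eps)-Y(\eps)\big) \,,
\end{equation*}
where the last step uses $[\p_\theta u]_\rho\geq\nu[u]_\rho$.
So $Y(\eps)\leq\frac{C}{C+1}Y(2\eps)$, and by iteration
$Y(\eps)\leq C\eps^{3\kappa}$ for some $\kappa>0$.
Since $[D_\infty u]_\rho\leq C[\nabla u]_\rho$,
a dyadic summation completes the proof.
\end{proof}

\section{The hyperradial analysis}\label{Sec.radial}

We now reduce the counting of eigenvalues of~$H$ to~$K$ problems on a half-line.
Fix $\kappa>0$ such that Lemma~\ref{Lem.regular} holds for all~$\varphi_k$,
and such that $\kappa\leq\delta$ and $\kappa<1-\nu_j$ for $j\in\cA$.
The factor~$\Omega_R$, which is of Jastrow type, restores the true
short-distance behaviour of the pairs. We therefore set
\begin{equation*}
  \varphi_k^R:=\Omega_R\,\varphi_k \,.
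\end{equation*}

\begin{Lemma}\label{Lem.quasi}
For $1\leq R<\infty$, one has $\|\varphi_k^R\|_R\leq C$ and
\begin{equation}\label{close}
  \|\varphi_k^R-\varphi_k\|+\|R\,\p_R\varphi_k^R\|\leq CR^{-\kappa} \,.
\end{equation}
Moreover, for all $u\in\cD_R$,
\begin{equation}\label{quasi}
  \big|q_R(u,\varphi_k^R)-\lambda_k\langle u,\varphi_k^R\rangle\big|
  \leq CR^{-\kappa}\|u\|_R \,.
\end{equation}
\end{Lemma}
\begin{proof}
The integrand of $\cE_R[\varphi_k^R]$ is~$\Omega_R^2$ times that of
$\cE_\infty[\varphi_k]$.
As~$\Omega_R$ is bounded and depends only on~$\rho$ in the tubes,
the first claim follows from~\eqref{tube}.
The right-hand side of~\eqref{rates} is at most $C(R\rho)^{-\kappa}$,
and $\rho^{-\kappa}\varphi_k\in L^2(S)$ by~\eqref{apriori}.
This proves~\eqref{close}.

It suffices to check~\eqref{quasi} for $u\in C_0^\infty(S_0)$.
By the definition of~$W_R$,
\begin{equation*}
  (-\Delta_S+1+V_R)(F_Rg)
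  =F_R\big(-\Delta_Sg-2\nabla\log F_R\cdot\nabla g+(W_R-U)g\big) \,.
\end{equation*}
We take $g=\varphi_k/F_\infty$ and subtract~$\Omega_R$ times the same identity
for $R=\infty$. The result is
\begin{equation*}
  (-\Delta_S+1+V_R-\lambda_k)\varphi_k^R
  =(W_R-W_\infty)\varphi_k^R-2\nabla\Omega_R\cdot\nabla_\infty\varphi_k \,.
\end{equation*}
By~\eqref{rates}, the first term on the right has norm $\cO(R^{-\kappa})$,
and so has the second one outside the tubes.
In a tube, the second term is $-2(1-\rho^2)\Omega_R'D_\infty\varphi_k$,
where $|\Omega_R'|\leq CR^{-\kappa}\rho^{-1-\kappa}$.
Its scalar product with~$u$ is thus bounded by
\begin{equation*}
  CR^{-\kappa}\big(\|Pu\|\,\|\rho^{-1-\kappa}D_\infty P\varphi_k\|
  +\|\rho^{-1}Qu\|\,\|\rho^{-\kappa}D_\infty Q\varphi_k\|\big) \,,
\end{equation*}
with norms taken over the tube.
By Lemma~\ref{Lem.regular} and~\eqref{apriori},
this does not exceed $CR^{-\kappa}\|u\|_R$.
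\end{proof}

\begin{Lemma}\label{Lem.lower}
For all sufficiently large finite~$R$ and all $u\in\cD_R$,
\begin{equation*}
  q_R[u]\geq\sum_{k=1}^K(\lambda_k-CR^{-\kappa})\,|\langle\varphi_k,u\rangle|^2 \,.
\end{equation*}
\end{Lemma}
\begin{proof}
We first claim that there is $c>0$ such that $q_R[u_\perp]\geq c\|u_\perp\|^2$
whenever~$R$ is large and~$u_\perp$ is orthogonal to all~$\varphi_k^R$.
Otherwise, Lemma~\ref{Lem.compact} and~\eqref{close} would produce a normalised
function which is orthogonal to all~$\varphi_k$
and on which~$q_\infty$ is non-positive.
This contradicts the choice of~$K$.
Since~$W_R$ is uniformly bounded, the claim improves to
$q_R[u_\perp]\geq c\|u_\perp\|_R^2$ with a smaller~$c$.

Now write $u=\sum_ka_k\varphi_k^R+u_\perp$. Lemma~\ref{Lem.quasi} gives
\begin{equation*}
  q_R[u]\geq\sum_k\lambda_k|a_k|^2+c\|u_\perp\|_R^2
  -CR^{-\kappa}\big(|a|^2+\|u_\perp\|_R^2\big)
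\end{equation*}
and $|\langle\varphi_k,u\rangle-a_k|\leq CR^{-\kappa}(|a|+\|u_\perp\|)$.
Hence~$a_k$ may be replaced by $\langle\varphi_k,u\rangle$
at the expense of enlarging~$C$.
For large~$R$, the coefficient of $\|u_\perp\|_R^2$ is positive.
\end{proof}

\begin{Proposition}\label{Prop.count}
One has $\sigma_\mathrm{ess}(H)=[0,+\infty)$,
and~\eqref{ours} holds with~$s$ given by~\eqref{s}.
\end{Proposition}
\begin{proof}
For~$\Psi$ in the form domain, put $R=\ee^t$ and
$u(t):=\ee^t\Psi(\ee^t\,\cdot)\in L^2(S)$.
By~\eqref{plain}, the quadratic form of $H+E$ becomes
\begin{equation}\label{cylinder}
  \int_\Real\big(\|\p_tu\|^2+q_{\ee^t}[u]+E\ee^{2t}\|u\|^2\big)\dd t \,.
\end{equation}
Fix large constants~$t_0$ and~$C_0$, and let $t_E:=\frac12|\log E|+C_0$,
with~$E$ so small that $t_E>t_0$.

We shall use the following fact. Let $\beta>0$, and let $p\geq1$ and~$b$
be bounded real functions on $(t_0,t_E)$.
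With Dirichlet or Neumann conditions, the form
$\int_{t_0}^{t_E}(p|g'|^2+(b-\beta^2)|g|^2)$ has
\begin{equation}\label{Sturm}
  \frac{\beta\,t_E}{\pi}+\cO\left(1+\int_{t_0}^{t_E}(p-1+|b|)\right)
\end{equation}
negative eigenvalues.
This follows from Sturm's oscillation theorem, because the Pr\"ufer angle
defined by $\cot\vartheta=pg'/(\beta g)$ satisfies
$\vartheta'=\beta p^{-1}\cos^2\vartheta+(\beta-b/\beta)\sin^2\vartheta$.

\medskip\noindent
\textbf{Upper bound.}
We split~\eqref{cylinder} at~$t_0$ and~$t_E$, for~$\Psi$ in the core.
For $t<t_0$ we have $V_R\geq-C\ee^{2t}$.
This part is therefore bounded below by the form of
$-\p_t^2+M_0-C\ee^{2t}$ with a Neumann condition at~$t_0$,
where~$M_0$ is the angular operator for vanishing potentials.
Since $M_0\geq1$ has compact resolvent, this form is non-negative
on a subspace of finite codimension which does not depend on~$E$.

For $t>t_0$, put $g_k:=\langle\varphi_k,u\rangle$.
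By Lemma~\ref{Lem.lower}, the integrand is at least
\begin{equation*}
  \sum_k\big(|g_k'|^2+(\lambda_k-C\ee^{-\kappa t}+E\ee^{2t})|g_k|^2\big) \,.
\end{equation*}
This is non-negative for $t>t_E$ if~$C_0$ is large.
On $(t_0,t_E)$ we drop the term containing~$E$.
If $\lambda_k<0$, then by~\eqref{Sturm} the $k$-th form has
$\sqrt{-\lambda_k}\,t_E/\pi+\cO(1)$ negative Neumann eigenvalues.
If $\lambda_k=0$, it has at most one.
Indeed, $g_k(t_0)=0$ implies $|g_k(t)|^2\leq(t-t_0)\int_{t_0}^{t_E}|g_k'|^2$,
and $C\int_{t_0}^\infty(t-t_0)\ee^{-\kappa t}\dd t<1$ for large~$t_0$.
The minimax principle yields $N(E)\leq s\,t_E/\pi+\cO(1)$.

\medskip\noindent
\textbf{Lower bound.}
We take $u(t):=\sum_{\lambda_k<0}g_k(t)\varphi_k^R$
with $g_k\in H_0^1(t_0,t_E)$.
By Lemma~\ref{Lem.quasi} and~\eqref{Hardy}, both the gradient of~$\Psi$
and $\Psi/\rho$ are square integrable.
Hence~$\Psi$ belongs to the form domain.
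By Lemma~\ref{Lem.quasi} again, \eqref{cylinder} is at most
\begin{equation*}
  \sum_{\lambda_k<0}\int_{t_0}^{t_E}
  \Big((1+C\ee^{-\kappa t})|g_k'|^2
  +\big(\lambda_k+C\ee^{-\kappa t}+C\ee^{2(t-t_E)}\big)|g_k|^2\Big)\dd t \,.
\end{equation*}
Now~\eqref{Sturm} gives $N(E)\geq s\,t_E/\pi-\cO(1)$.

\medskip
Finally, $\sigma_\mathrm{ess}(H)\subset[0,+\infty)$ because $N(E)$ is finite.
For the converse inclusion, Weyl sequences are obtained by cutting off
(and symmetrising) plane waves on large balls which recede from the planes
$\{\ell_j=0\}$.
\end{proof}

\section{The Efimov effect}\label{Sec.Efimov}

By Proposition~\ref{Prop.count}, the discrete spectrum of~$H$ is finite
if $M\geq0$, and the Efimov effect occurs otherwise.
We now examine this alternative, and deduce Theorem~\ref{Thm.main}
from a more general statement.

We begin with a spherical counterpart of the factorisation
of the Pauli operator. The vector field
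\begin{equation*}
  Z:=2\,(y\,\p_{\bar w}-w\,\p_{\bar y})
\end{equation*}
is tangent to~$S$ and annihilates holomorphic functions.
Up to a constant phase, it does not depend on the unitary coordinates $(w,y)$.

\begin{Lemma}\label{Lem.factor}
Let $u\in\cD_\infty$ and $Ju=Lu$.
Assume that $\int_0^{\rho_0}[u_\mu]_\rho^2\,\rho^{-1}\dd\rho<\infty$
for every positive resonant channel~$\mu$ of every pair. Then
\begin{equation*}
  q_\infty[u]=\|Zu\|^2+(L+1)^2\|u\|^2 \,.
\end{equation*}
\end{Lemma}
\begin{proof}
For a single mode $u=a(\rho)\ee^{\ii(\mu\theta+n\tau)}$ with $\mu+n=L$,
\begin{equation*}
  Zu=\sqrt{1-\rho^2}\left(a'-\frac{\mu-L\rho^2}{\rho(1-\rho^2)}\,a\right)
  \ee^{\ii((\mu+1)\theta+(n+1)\tau)} \,,
\end{equation*}
and consequently
\begin{equation*}
  \big(|\nabla u|^2+|u|^2-|Zu|^2-(L+1)^2|u|^2\big)\rho
  =\big((\mu-L\rho^2)|a|^2\big)' \,.
\end{equation*}
This computation is valid for $0<\rho<1$ and all real $\mu,n$.
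It thus shows that $-\Delta_S+1=Z^*Z+(J+1)^2$ as differential expressions.
For general~$u$, the integral over~$S_\eps$ of the bracket on the left
therefore depends only on the values of~$u$ near $\p S_\eps$,
and it can be evaluated mode by mode.
Together with~\eqref{limit}, this gives
\begin{equation*}
  q_\infty[u]=\lim_{\eps\to0}
  \left(\int_{S_\eps}\big(|Zu|^2+(L+1)^2|u|^2\big)+\mathcal{B}(\eps)\right) ,
  \quad
  \mathcal{B}(\eps):=\sum_\mathrm{tubes}\sum_\mu
  \big(\sigma-\mu+(L-\sigma)\eps^2\big)[u_\mu]_\eps^2 \,.
\end{equation*}
We claim that $\mathcal{B}(\eps)/\eps$ is integrable at zero.
The terms with~$\eps^2$ and those with $|\mu|>\nu$ are covered
by~\eqref{apriori}.
Those with $|\mu|=\nu$ are covered by~\eqref{Hardy} if the pair is not resonant,
and by the hypothesis if~$\mu$ is a positive resonant channel.
In a negative resonant channel, $\sigma-\mu=0$.
This proves the claim, so $\mathcal{B}(\eps)\to0$ along a sequence.
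\end{proof}

Next, we compute the energy of a product of virtual bound states of both types.

\begin{Lemma}\label{Lem.product}
Let $-\nu_1$, $-\nu_2$ and $+\nu_3$ be resonant channels
of the pairs $1$, $2$ and~$3$, respectively.
Assume that the particle~$3$ is not identical to any other.
Then $u:=\ell_1^{-\nu_1}\ell_2^{-\nu_2}\bar\ell_3^{-\nu_3}$
belongs to~$\cD_\infty$, and
\begin{equation}\label{product}
  q_\infty[u]=(1-\nu_1-\nu_2-\nu_3)^2\|u\|^2
  -4\nu_3(\nu_1I_{13}+\nu_2I_{23}) \,,
\end{equation}
where
\begin{equation*}
  I_{jk}:=\lim_{\eps\to0}\int_{S_\eps}G_{jk}|u|^2
  \,, \qquad
  G_{jk}:=-c_{jk}\,\Re\frac{1}{\ell_j\bar\ell_k} \,.
\end{equation*}
\end{Lemma}
\begin{proof}
The function $\ee^{-\ii\Theta}u$ is single-valued.
If the particles~$1$ and~$2$ are identical, their exchange maps
$(\ell_1,\ell_2,\ell_3)$ to $-(\ell_2,\ell_1,\ell_3)$.
It preserves $\ee^{-\ii\Theta}u$, because $\nu_3-\alpha_3$ is then even.

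In a tube, $u=\rho^{-\nu}\ee^{\pm\ii\nu\theta}g$,
where~$g$ is smooth in $(w,\tau)$, including at $w=0$.
Hence $[D_\infty u]_\rho$, $[\p_\tau u]_\rho$ and
$\rho^{-1}[\p_\theta Qu]_\rho$ are $\cO(\rho^{-\nu})$,
and $u\in\cD_\infty$.
The limits~$I_{jk}$ exist, since the mean of $G_{jk}|u|^2$
over~$\theta$ is $\cO(\rho^{-2\nu})$.
If we apply Green's formula in~\eqref{limit},
the boundary terms of a tube add up to
\begin{equation*}
  -(1-\eps^2)\,\eps^{1-2\nu}\iint\bar g\,\p_\rho g\dd\theta\dd\tau
  =\cO(\eps^{2-2\nu}) \,,
\end{equation*}
because the mean of $\bar g\,\p_\rho g$ over~$\theta$ is $\cO(\rho)$.
Therefore $q_\infty[u]=\lim_{\eps\to0}\Re\int_{S_\eps}\bar u(-\Delta_S+1)u$.

On~$X$, the function~$u$ is homogeneous of degree $-\nu_1-\nu_2-\nu_3$.
So $(-\Delta_S+1)u=(1-\nu_1-\nu_2-\nu_3)^2u-\Delta u$ on~$S$.
Finally, $\Delta=4(\p_w\p_{\bar w}+\p_y\p_{\bar y})$ and~\eqref{angles} give
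$\Delta u=-4\nu_3u\sum_{j=1,2}\nu_jc_{j3}/(\ell_j\bar\ell_3)$.
\end{proof}

The functions~$G_{jk}$ change sign, but their integrals are positive
in the two cases that we need.

\begin{Lemma}\label{Lem.integrals}
In the setting of Lemma~\ref{Lem.product}, the following holds.
\begin{enumerate}
\item
If $\nu_1+\nu_2+\nu_3=1$, then $I_{jk}>0$.
\item
If $m_1=m_2=m_3$ and $\nu_1=\nu_2=\nu_3=\nu$, then $I_{jk}\geq\frac16\|u\|^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\textbf{Item 1.}
Put $a:=\nu_j$ and $b:=\nu_k$, so that $a+b<1$. In terms of the positions,
\begin{equation*}
  G_{jk}=\frac{1}{2m_l}\,\Re\frac{1}{(z_l-z_k)\overline{(z_l-z_j)}} \,.
\end{equation*}
The function $G_{jk}|u|^2$ is invariant under rotations of the plane
and homogeneous of degree~$-4$.
Its integral over~$S$ is thus a positive multiple of its integral over the
complex line $z_j-z_k=1$, which we parametrise by $\zeta:=z_l-z_k$.
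The sets removed around $\zeta=0$ and $\zeta=1$ are discs of radius
$\asymp\eps$ whose centres are displaced by $\cO(\eps^2)$.
The displacement changes the integral by $\cO(\eps^{2-2a}+\eps^{2-2b})$.
At infinity the integral converges absolutely.
Hence~$I_{jk}$ is a positive multiple of
\begin{equation}\label{beta}
  \mathrm{p.v.}\int_\Com
  \frac{\Re\,\bar\zeta(\zeta-1)}{|\zeta|^{2a+2}\,|\zeta-1|^{2b+2}}\dd^2\zeta
  =\pi\,\frac{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}
  {\Gamma(1+a)\Gamma(1+b)\Gamma(1-a-b)}>0 \,.
\end{equation}
This is a case of the classical complex beta integral,
which can be verified as follows.
Both sides are analytic for $0<\Re a,\Re b<1$.
So we may assume $0<a,b<1/2$, when the convergence is absolute. We insert
$\Gamma(1+a)|\zeta|^{-2a-2}=\int_0^\infty t_1^a\ee^{-t_1|\zeta|^2}\dd t_1$
and the analogous formula with $\zeta-1$, $b$ and~$t_2$.
We then integrate over~$\zeta$ and substitute $t_1=tx$, $t_2=t(1-x)$.
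The left-hand side of~\eqref{beta}, multiplied by
$\Gamma(1+a)\Gamma(1+b)/\pi$, becomes
\begin{multline*}
  \int_0^1\!\!\int_0^\infty x^a(1-x)^b\,t^{a+b-1}
  \big(1-tx(1-x)\big)\ee^{-tx(1-x)}\dd t\dd x \\
  =(1-a-b)\,\Gamma(a+b)\int_0^1x^{-b}(1-x)^{-a}\dd x \,,
\end{multline*}
and~\eqref{beta} follows.

\medskip\noindent
\textbf{Item 2.}
By symmetry, $3I_{jk}=\lim_{\eps\to0}\int_{S_\eps}G|u|^2$,
where $G:=G_{12}+G_{23}+G_{31}$.
(The non-negativity of~$G$ is familiar from many-particle Hardy
inequalities~\cite{HHLT08}.)
All~$c_{jk}$ equal~$1/2$, so there are unitary coordinates in which
$\ell_j=(\ee^{2\pi\ii j/3}x_1+\ee^{-2\pi\ii j/3}x_2)/\sqrt2$.
On~$S$, put $t:=|x_1|^2-|x_2|^2$, $\varrho:=\sqrt{1-t^2}$
and $\gamma:=\arg(x_1\bar x_2)$.
The image of the surface measure is a multiple of $\dd t\dd\gamma$,
and $2\rho_j^2=1+\varrho\cos(\gamma+4\pi j/3)$.
Using $\ell_1+\ell_2+\ell_3=0$, we find
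\begin{equation*}
  p:=8\rho_1^2\rho_2^2\rho_3^2=1-\tfrac34\varrho^2+\tfrac14\varrho^3\cos3\gamma\leq1
  \,, \qquad
  G=\sum_\mathrm{cyclic}\frac{\rho_j^2+\rho_k^2-\rho_l^2}{4\rho_j^2\rho_k^2}
  =\frac{3t^2}{2p} \,.
\end{equation*}
Moreover, $|u|^2$ is a multiple of~$p^{-\nu}$, and
$t\varrho^2\p_tp=t^2(3-3p-\frac34\varrho^2)$.
If $\cos3\gamma\neq-1$, then~$p$ does not vanish for $t\in[-1,1]$, and the identity
$\int_{-1}^1\p_t(t\varrho^2p^{-\nu})\dd t=0$ reads
\begin{equation*}
  \int_{-1}^1p^{-\nu}\dd t
  =\int_{-1}^1\frac{t^2}{p}
  \Big(3(1-\nu)p+3\nu-\tfrac34\nu\varrho^2\Big)p^{-\nu}\dd t
  \leq2\int_{-1}^1G\,p^{-\nu}\dd t \,.
\end{equation*}
Integration over~$\gamma$ gives $\|u\|^2\leq6I_{jk}$.
\end{proof}

The last lemma concerns a light particle between two heavy ones.
As in the proof of criticality in \cite[Lem.~1]{FK25},
we cut off a holomorphic virtual bound state at a negligible cost in energy.
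A resonant channel of the other type then lowers the energy below zero.

\begin{Lemma}\label{Lem.light}
Let the particles be distinguishable.
Assume that $-\nu_1$ is a resonant channel of the pair~$1$,
that $\nu_2\in\cM_2$ and that $0<\nu_2\leq\nu_1$.
Assume also that $+\nu_j$ is a resonant channel of the pair~$j$,
for $j=1$ or $j=2$.
If $m_3/\min\{m_1,m_2\}$ is small enough, then~$M$ has a negative eigenvalue.
\end{Lemma}
\begin{proof}
As $m_3/\min\{m_1,m_2\}\to0$, the numbers $d:=(1-c_{12}^2)^{1/2}$,
$c_{13}$ and~$c_{23}$ tend to zero.
The constants in this proof are uniform in that limit.
With $w=\ell_1$ and a suitable phase of~$y$, we have $\ell_2=d\,y-c_{12}w$.
The same holds with the indices~$1$ and~$2$ interchanged.
In particular, $|\rho_1-\rho_2|\leq d$, and we may take $\rho_0:=d/8$.

Let $\beta:=\nu_2-\nu_1\leq0$, $\beta_3\in\cM_3\cap[0,1)$ and
\begin{equation*}
  \Phi:=\ell_1^{-\nu_1}\ell_2^{\nu_2}\ell_3^{\beta_3} \,.
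\end{equation*}
Then $Z\Phi=0$ and $J\Phi=L\Phi$ with $L:=\beta+\beta_3$,
and $|\Phi|\leq\rho_1^{-\nu_1}(\rho_1+d)^{\nu_2}$.
Let~$\eta$ equal one for $\rho_1\leq4d$, vanish for $\rho_1\geq\sqrt d$,
and be affine in $\log\rho_1$ in between.
Then $\eta=1$ on $T_1\cup T_2$, and $\eta=0$ near $\{\rho_3=0\}$.
Expanding~$\Phi$ in powers of~$w$ in~$T_1$ and~$T_2$,
we see that Lemma~\ref{Lem.factor} applies to $\eta\Phi$. It yields
\begin{equation}\label{cost}
  0\leq q_\infty[\eta\Phi]=\|\Phi Z\eta\|^2+(L+1)^2\|\eta\Phi\|^2
  \leq C\,\frac{d^{2\beta}}{|\log d|} \,.
\end{equation}

In~$T_j$, the part of~$\Phi$ in the channel $\nu:=\nu_j$ is $Bw^\nu y^n$,
where $n:=L-\nu$. We claim that $|B|\asymp d^{\beta-\nu}$.
If $j=2$, this is the leading term of the expansion, and $|B|\asymp d^{-\nu_1}$.
If $j=1$, then $\nu_1=1/2$ and this is the second term, with
$|B|\asymp d^{\nu_2}\,|\nu_2c_{12}/d+\cO(c_{13})|\asymp d^{\nu_2-1}$.
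In both cases the claim holds.

Now let $\xi:=\rho^{-\nu}(1-\rho/\rho_0)\ee^{\ii(\nu\theta+n\tau)}$ in~$T_j$
and $\xi:=0$ elsewhere.
Since the channel~$\nu$ is resonant, $\xi\in\cD_\infty$.
From~\eqref{W} and~\eqref{tube} we obtain
\begin{equation*}
  0<q_\infty[\xi]\leq Cd^{-2\nu}
  \qquad \mbox{and} \qquad
  q_\infty(\xi,\eta\Phi)=-8\pi^2\nu B\,\big(1+\cO(d^2)\big) \,.
\end{equation*}
By~\eqref{cost}, $|q_\infty(\xi,\eta\Phi)|^2>q_\infty[\xi]\,q_\infty[\eta\Phi]$
for small~$d$. The Schwarz inequality fails, so~$q_\infty$ takes negative values.
\end{proof}

We are ready to state the general result.

\begin{Theorem}\label{Thm.general}
Under Assumption~\ref{Ass}, one has $\sigma_\mathrm{ess}(H)=[0,+\infty)$ and
\begin{equation*}
  N(E)=\frac{s}{2\pi}\,|\log E|+\cO(1)
  \qquad \mbox{as} \qquad E\to0^+ \,.
\end{equation*}
The constant~$s$ is given by~\eqref{s}, and it depends on the potentials only
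through the set of resonant pairs.
One has $s=0$, so that the discrete spectrum is finite,
in each of the following cases.
\begin{enumerate}
\item
There are no two resonant channels of opposite signs.
\item
All $\nu_j$ with $j\in\cA$ are smaller than a positive constant
depending only on the masses.
\end{enumerate}
If resonant channels of both signs are present,
then $s>0$ in each of the following cases.
\begin{enumerate}
\setcounter{enumi}{2}
\item
Every pair in~$\cA$ is resonant and $\nu_1+\nu_2+\nu_3=1$.
The masses are arbitrary.
\item
The masses are equal, all pairs are resonant and
$\nu_1=\nu_2=\nu_3=\nu\in[\frac14,\frac12]$. In this case,
$$
  s^2\geq\tfrac43\nu^2-(1-3\nu)^2\geq\tfrac13\nu^2 \,.
$$
\item
The particles are distinguishable, $\cA$ has at least two elements,
and a suitably chosen particle is sufficiently light
compared with the other two.
\end{enumerate}
\end{Theorem}
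\begin{proof}
In view of Proposition~\ref{Prop.count}, only the five cases remain.

\medskip\noindent
\textbf{Case 1.}
By complex conjugation, we may assume that there is no positive resonant channel.
Lemma~\ref{Lem.factor} then applies to every~$\varphi_k$
and gives $\lambda_k\geq0$.

\medskip\noindent
\textbf{Case 2.}
We have $\cE_\infty\geq0$, and $W_\infty=(1+\sigma_j)^2$ in~$T_j$.
Outside the tubes, $W_\infty\geq1-C\max_{j\in\cA}\nu_j$,
where~$C$ depends only on~$\rho_0$ and~$\chi$.
These can be chosen in terms of the masses.

\medskip\noindent
\textbf{Cases 3 and 4.}
Suppose first that all three pairs are resonant.
After relabelling and conjugation, we are in the setting
of Lemma~\ref{Lem.product}.
This is clear for distinguishable particles.
If just the particles~$1$ and~$2$ are identical, then the pair~$3$ has a single
resonant channel, so the opposite sign occurs in $\cM_1=\cM_2$.
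For three identical particles, only one sign occurs.
The claims now follow from~\eqref{product} and Lemma~\ref{Lem.integrals},
where in case~4 we use $|1-3\nu|\leq\nu$.

It remains to consider case~3 with, say, $3\notin\cA$.
As $\cA\neq\emptyset$, we must have $\nu_3=0$ and $\cA=\{1,2\}$.
The particle~$3$ is then not identical to any other,
and hence $\nu_1=\nu_2=1/2$.
The function $\Phi:=(\ell_1\ell_2)^{-1/2}$ has the required symmetry,
and $Z\Phi=0$, $J\Phi=-\Phi$.
In~$T_1$, with $\ell_2=d\,y-c_{12}w$ and $d=(1-c_{12}^2)^{1/2}$,
\begin{equation}\label{semion}
  \Phi=w^{-1/2}(d\,y)^{-1/2}+\tfrac12c_{12}\,w^{1/2}(d\,y)^{-3/2}+\cdots \,,
\end{equation}
and likewise in~$T_2$.
So $\Phi\in\cD_\infty$, and $q_\infty[\Phi]=0$ by Lemma~\ref{Lem.factor}.
If~$M$ were non-negative, it would follow that $M\Phi=0$.
Lemma~\ref{Lem.regular} would then give $[D_\infty P\Phi]_\rho\leq C\rho^{1/2}$.
However, $P\Phi$ contains the second term of~\eqref{semion}, and $c_{12}\neq0$.
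Thus $[D_\infty P\Phi]_\rho\asymp\rho^{-1/2}$ as $\rho\to0$, a contradiction.

\medskip\noindent
\textbf{Case 5.}
If at least two pairs are resonant, then two different pairs have
resonant channels of opposite signs.
We label them~$1$ and~$2$ so that $\nu_1\geq\nu_2$.
After a conjugation if necessary, Lemma~\ref{Lem.light} applies with $j=2$.
If only one pair is resonant, we label it~$1$. It carries both signs,
so $\nu_1=1/2$.
We label another element of~$\cA$ by~$2$ and conjugate, if necessary,
to have $\nu_2\in\cM_2$.
Then Lemma~\ref{Lem.light} applies with $j=1$.
\end{proof}

If~$\cA$ has just one element, the variables $(w,y)$ separate and $H\geq0$.
Cases~1 and~5 therefore combine into a characterisation.

\begin{Corollary}\label{Cor.iff}
Let the particles be distinguishable and let Assumption~\ref{Ass} hold.
The Efimov effect occurs for some choice of the masses if, and only if,
at least two fluxes are non-integer and resonant channels of both signs
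are present.
\end{Corollary}

Finally, we deduce Theorem~\ref{Thm.main}.
For three identical anyons, $\cM_j=\alpha+2\Int$,
so~$+\alpha$ is the only possible resonant channel and case~1 applies.
For the other two systems, the particles~$1$ and~$2$ are identical.
The fluxes $(\alpha_1,\alpha_2,\alpha_3)=(-\alpha,-\alpha,\alpha)$
with $\frac14\leq\alpha\leq\frac12$ fall under case~4,
and the fluxes $(\frac12,\frac12,0)$ under case~3.

\end{document}
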